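\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\lm}{\longrightarrow}

\begin{document}

\begin{center}
\LARGE \textbf{Fat points and primitivity for graded algebras of quadratic growth}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
One expects a prime graded algebra of quadratic growth to be primitive, PI, or to have non-zero Jacobson radical. One also expects its finite dimensional simple quotients to have bounded matrix size. This is known for monomial algebras and for Goldie algebras. We prove both statements, over any field and with no chain conditions, for every such algebra containing a regular homogeneous element of positive degree. The main step is to show that an algebra of this kind with infinitely many periodic fat points is PI. We do this by bounding a ring which resembles Chan's ring of endomorphisms of a family of fat points which are compatible with the shift.
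\end{abstract}

The base field $k$ is arbitrary and $\otimes$ means $\otimes_k$. Modules are right modules unless we say otherwise. Graded algebras are $\mathbb{N}$-graded with finite dimensional degree zero part.

\section{Introduction}

A useful principle in non-commutative geometry is that an algebra with too many points is close to commutative. Chan [Ch] makes this precise for projective surfaces satisfying some homological conditions: a two-dimensional family of simple ``fat'' points of a fixed multiplicity $m$ forces the surface to be birationally PI. The universal family of such points comes with an isomorphism to its own shift. The endomorphisms compatible with this isomorphism form a twisted ring on an Azumaya algebra, and the given algebra maps to that ring. In this paper, we apply the same general principle to a problem about primitive ideals in algebras which may be far from noetherian.

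Small asked whether a prime noetherian affine algebra of quadratic growth is either primitive or PI. Artin and Stafford [AS] proved this dichotomy for graded domains. Bell [Be2] proved it for prime Goldie algebras over uncountable fields, and observed that it holds for graded prime Goldie algebras. Without chain conditions one must allow a third possibility, a non-zero Jacobson radical. Bell and Smoktunowicz [BS1] established the resulting trichotomy for prime monomial algebras of quadratic growth, and showed that these have bounded matrix images. For more general prime graded algebras, they showed that the non-zero primes with factor of Gelfand-Kirillov dimension two have non-zero intersection. Related results for $\mathbb{Z}$-graded algebras are in [GLSZ].

What is missing in the graded case is control of the primes with factor of dimension one. These are the annihilators of the fat points which are periodic under the shift. In a monomial algebra they correspond to periodic words and can be counted combinatorially. In a Goldie algebra they correspond to periodic points on a curve. In general we have neither words nor a curve.

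Our main result, theorem~\ref{tmain}, gives the trichotomy and bounded matrix images for every prime graded algebra $A$ of quadratic growth which satisfies the following hypothesis.

\begin{itemize}
\item[(R)] For some $q\geq 1$ and $s \geq 0$, the algebra $M_q(A\otimes k(t_1,\ldots,t_s))$ contains a homogeneous element $z$ of positive degree with zero right annihilator.
\end{itemize}

Here the $t_i$ are indeterminates of degree zero. The hypothesis holds for infinite dimensional prime monomial algebras and for infinite dimensional graded prime Goldie algebras, so the two known cases receive a common proof. It also holds for any algebra acting faithfully on a family of point modules, or of semistable fat points of bounded multiplicity. We have not been able to remove (R), and we have no reason to think it automatic. In this respect the paper falls short of the general graded problem.

Chan's moduli stack is not available to us, since there are no Hilbert schemes and the multiplicities of our fat points are not bounded in advance. We work with the single module $\Gamma = k(z)\otimes_{k[z]}A$, in which left multiplication by $z$ plays the part of the shift isomorphism. Every periodic fat point on which $z$ is not nilpotent gives a finite dimensional quotient of $\Gamma$, whatever its multiplicity. An index computation turns these quotients into endomorphisms of $\Gamma$ compatible with the shift. If there are infinitely many independent ones, then we obtain an embedding of $A$ in a PI algebra. This part of the argument does not need a grading, and theorem~\ref{tcount} is stated without one. It can be viewed as an analogue of Jouanolou's finiteness theorem for invariant curves [Jo]. Bounding chains of modules by their growth, and using the size of a centraliser to detect a polynomial identity, are ideas familiar from the Goldie case, see [Be1], [BSm].

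Section~\ref{slinear} collects some facts about modules of linear growth. In section~\ref{sendo}, we introduce $\Gamma$ and bound its endomorphism ring. We count the graded primes in section~\ref{sprimes} and deduce the main result in section~\ref{sprim}. Finally, section~\ref{scrit} gives criteria for (R).

\section{Modules of linear growth} \label{slinear}

In this section, $K$ is a field and $R$ is an affine $K$-algebra. We fix a {\em frame} $V$, that is, a finite dimensional generating subspace containing 1. We say $R$ has {\em linear growth} if $\dim V^n = O(n)$ and {\em quadratic growth} if $\dim V^n = O(n^2)$. Thus both terms refer to upper bounds only. We will use the following results of Small, Stafford and Warfield.

\begin{thm}[{[SSW], [SW]}] \label{tssw}
An affine algebra of linear growth is PI. If it is prime, then it is noetherian and finite over its centre, and each of its non-zero ideals has finite codimension.
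\end{thm}

A module is {\em locally finite} if its cyclic submodules are finite dimensional. Right ideals of finite codimension in $R$ are finitely generated, so the locally finite modules are closed under extensions and form a localising subcategory. We let $\calq$ be the quotient category, which is an ungraded version of the category of tails.

We recall some standard facts from [Ga]. The category $\calq$ has injective hulls. If a module $X$ has no non-zero finite dimensional submodule, then it embeds in a {\em saturation} $\tilde{X}$. This depends only on the image of $X$ in $\calq$, the quotient $\tilde{X}/X$ is locally finite, and $\End_R \tilde{X} = \End_{\calq} X$. Moreover, $\End_R X$ embeds in $\End_{\calq} X$.

\begin{defn}
Let $M$ be a module generated by a finite dimensional subspace $M_0$. The {\em slope} of $M$ is $\limsup_n \frac{1}{n}\dim M_0V^n$.
\end{defn}

Every finite dimensional subspace of $M$ lies in some $M_0V^j$. Hence the slope is independent of $M_0$, and does not increase on passing to finitely generated submodules or to quotients.

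\begin{lemma} \label{llength}
A module $M$ of slope at most $c$ has length at most $c$ in $\calq$.
\end{lemma}
\textbf{Proof.} Let $M^0 \subset \ldots \subset M^t$ be submodules such that no $M^i/M^{i-1}$ is locally finite. Pick $m_i \in M^i$ whose image generates an infinite dimensional submodule of $M^i/M^{i-1}$. The images of $m_iV^n$ then increase strictly with $n$. Therefore $\dim \sum_i m_iV^n \geq t(n+1)$ for all $n$, and $t \leq c$.
\vspace{2mm}

The next lemma says that a large endomorphism ring forces a polynomial identity.

\begin{lemma} \label{lschur}
Let $X = xR$ be a cyclic module of slope at most $c$, which is simple in $\calq$ and has no non-zero finite dimensional submodule. Let $\Delta = \End_{\calq} X$. Then either $\dim_K \Delta \leq c$ or $R/\Ann X$ has linear growth.
\end{lemma}
\textbf{Proof.} The saturation $\tilde{X}$ is a left vector space over the division algebra $\Delta$, and this structure commutes with the action of $R$.

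Suppose first that $\Delta X$ is finite dimensional over $\Delta$, say spanned by $x_1,\ldots,x_s \in X$. The map $R \lm X^s: r \mapsto (x_ir)$ has kernel $\Ann X$. Hence $R/\Ann X$ has linear growth.

Suppose now that $\Delta X$ is infinite dimensional over $\Delta$. The spaces $\Delta xV^n$ increase strictly, so $xV^n$ contains elements $y_0,\ldots,y_n$ which are independent over $\Delta$. Let $\delta_1,\ldots,\delta_t \in \Delta$ be independent over $K$. The elements $\delta_iy_j$ are then independent over $K$, so
$$\dim_K \sum_i \delta_i xV^n \geq t(n+1).$$
Let $X' = X + \sum_i \delta_ixR$. The quotient $X'/X$ is finitely generated and locally finite, hence finite dimensional. Choose a finite dimensional subspace $W$ containing the $\delta_ix$ with $X' = X + W$. We have $WV \subseteq W + xV^j$ for some $j$, so $WV^n \subseteq W + xV^{n+j}$ for all $n$. This gives
$$t(n+1) \leq \dim W + \dim xV^{n+j},$$
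and so $t \leq c$.
\vspace{2mm}

\begin{prop} \label{pend}
Let $M$ be a module of slope at most $c$. Suppose there is no non-zero submodule $X \subseteq M$ for which $R/\Ann X$ has linear growth. Then $\dim_K \End_R M \leq c^3$.
\end{prop}
\textbf{Proof.} The hypothesis excludes non-zero finite dimensional submodules, so it suffices to bound $\End_{\calq} M$. By lemma~\ref{llength}, both $M$ and its socle $S$ in $\calq$ have length at most $c$. Every simple summand of $S$ is represented by a cyclic submodule of $M$. By lemma~\ref{lschur}, its endomorphism ring has dimension at most $c$.

Let $E$ be the injective hull of $S$ in $\calq$. Since $M$ has finite length, it embeds in $E$. For a simple object $Y$ we have $\Hom_{\calq}(Y,E) = \Hom_{\calq}(Y,S)$, and this has dimension at most $c^2$. Summing over the composition factors of $M$ gives $\dim \Hom_{\calq}(M,E) \leq c^3$.
\vspace{2mm}

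We finish with a bound on the index of an operator.

\begin{lemma} \label{lindex}
Let $M$ be a module of slope at most $c$ and let $\theta:M \lm M$ be right multiplication by an element of $V^e$, where $e \geq 1$. Then
$$\dim \coker \theta \leq \dim \ker \theta + ce.$$
\end{lemma}
\textbf{Proof.} We may assume $\ker \theta$ is finite dimensional. Let $W$ be a finite dimensional subspace with $W \cap \theta(M) = 0$. For $n \gg 0$, the space $M_0V^{n+e}$ contains $W \oplus \theta(M_0V^n)$, so
$$\dim M_0V^{n+e} \geq \dim M_0V^n + \dim W - \dim \ker \theta.$$
Iterating this inequality gives $\dim W - \dim \ker \theta \leq ce$.

\section{The family attached to a regular element} \label{sendo}

In this section, $A$ is an affine $k$-algebra, not necessarily graded, with a frame $V$ such that $\dim V^n \leq Cn^2$ for $n \geq 1$.

\begin{defn}
A prime ideal $P$ of $A$ is {\em fat} if $A/P$ is infinite dimensional and has linear growth.
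\end{defn}

These are the primes whose factor has Gelfand-Kirillov dimension one. When $A$ and $P$ are graded, theorem~\ref{tssw} provides a homogeneous central element of $A/P$ of positive degree. This identifies a tail of $A/P$ with a shift of itself, which is why we think of graded fat primes as periodic fat points.

\begin{lemma} \label{lcrt}
If $P_1,\ldots,P_t$ are distinct fat primes, then the map $A \lm \bigoplus_i A/P_i$ has finite dimensional cokernel.
\end{lemma}
\textbf{Proof.} By theorem~\ref{tssw}, no fat prime contains another. Hence $I_i = \prod_{j \neq i} P_j$ is not contained in $P_i$, and its image in $A/P_i$ has finite codimension. The image of $A$ contains $\bigoplus_i (I_i + P_i)/P_i$.
\vspace{2mm}

We now fix $u \in V^e$, $e\geq 1$, such that $A$ is torsion-free as a left $k[u]$-module. By this we mean that $f(u)a \neq 0$ for every non-zero polynomial $f$ and every non-zero $a \in A$. Put
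$$K = k(u), \qquad R = K \otimes A, \qquad \Gamma = K \otimes_{k[u]} A, \qquad c = C(e+1)^2.$$
Then $R$ is an affine $K$-algebra with frame $K \otimes V$, and $\Gamma$ is an $R$-module containing $A$. If $\theta = 1 \otimes u - u \otimes 1 \in R$, then $\Gamma = R/\theta R$. We also write $\theta$ for the action of this element on a module. It follows that
\begin{equation} \label{eker}
\End_R \Gamma \simeq \ker(\theta: \Gamma \lm \Gamma).
\end{equation}
Suppose that $A$ is graded and $u$ is homogeneous of degree $e$. Left multiplication by $u$ then identifies the graded module $k[u,u^{-1}] \otimes_{k[u]} A$ with its shift by $e$, and $\Gamma$ is a localisation of this module. Thus $\End_R \Gamma$ is analogous to the ring of endomorphisms compatible with the shift in [Ch, section~3].

\begin{lemma} \label{lslope}
For $n \geq 1$, the $K$-span of $V^n$ in $\Gamma$ has dimension at most $cn$. In particular, $\Gamma$ has slope at most $c$.
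\end{lemma}
\textbf{Proof.} Suppose $a_1,\ldots,a_s \in V^n$ are independent over $K$. The elements $u^ia_j$ with $0 \leq i \leq n$ are independent over $k$ and lie in $V^{(e+1)n}$. Hence $s(n+1) \leq cn^2$.
\vspace{2mm}

\begin{prop} \label{pfinend}
If $A$ is prime and not PI, then $\dim_K \End_R \Gamma \leq c^3$.
\end{prop}
\textbf{Proof.} Let $X$ be a non-zero submodule of $\Gamma$. Clearing denominators shows that $X$ contains a non-zero right ideal of $A$. As $A$ is prime, the natural map $A \lm R/\Ann X$ is injective. By theorem~\ref{tssw}, $R/\Ann X$ does not have linear growth over $K$. We may therefore apply proposition~\ref{pend}.
\vspace{2mm}

\begin{thm} \label{tcount}
Let $A$ be a prime algebra of quadratic growth which is not PI, and let $u,e,c$ be as above. Then at most $c^3 + ce$ fat primes $P$ satisfy $P \cap k[u] = 0$.
\end{thm}
\textbf{Proof.} For such a prime, let $\Gamma_P = K \otimes_{k[u]} A/P$, which is a quotient of $\Gamma$. If $a_1,\ldots,a_s \in A/P$ are independent in $\Gamma_P$, then the elements $u^ia_j$ are independent over $k$. The image of $V^n$ in $A/P$ then has dimension at least $sn/e - O(1)$. Since $A/P$ has linear growth, $s$ is bounded, so $\Gamma_P$ is finite dimensional over $K$.

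The element $1 \otimes 1 \in \Gamma_P$ is non-zero because $P \cap k[u] = 0$, and it is killed by $\theta$. Hence $\theta$ is not surjective on $\Gamma_P$.

Now let $P_1,\ldots,P_t$ be distinct such primes. The cokernel in lemma~\ref{lcrt} is a finite dimensional left $k[u]$-module, so it vanishes on applying $K \otimes_{k[u]} -$. Thus $\Gamma \lm \bigoplus_i \Gamma_{P_i}$ is surjective, and the cokernel of $\theta$ on $\Gamma$ has dimension at least $t$. Lemma~\ref{lindex}, equation~(\ref{eker}) and proposition~\ref{pfinend} now give
$$t \leq \dim_K \End_R \Gamma + ce \leq c^3 + ce.$$

\section{Finiteness of graded primes} \label{sprimes}

In this section, $A$ is an affine graded algebra of quadratic growth. We choose $D \geq 1$ so that $V = A_{\leq D}$ is a frame. For $n \geq 1$ we then have
$$A_{\leq n} \subseteq V^n \subseteq A_{\leq nD}.$$
Up to theorem~\ref{tfinite}, we assume that there is some $z \in A_e$, $e > 0$, with zero right annihilator. Looking at terms of highest degree shows that $A$ is torsion-free over $k[z]$. We may thus use the notation of section~\ref{sendo} with $u = z$.

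\begin{lemma} \label{lquot}
We have $\dim (A/zA)_{\leq n} \leq cn$ for $n \geq 1$. In particular, the $A$-module $A/zA$ has slope at most $cD$.
\end{lemma}
\textbf{Proof.} A homogeneous basis of $A/zA$ lifts to a homogeneous basis of $A$ as a free left $k[z]$-module. The basis elements of degree at most $n$ lie in $V^n$ and are independent in $\Gamma$, so lemma~\ref{lslope} applies.
\vspace{2mm}

\begin{prop} \label{pfat}
If $A$ is prime and not PI, then it has at most $c^3 + ce + cD$ graded fat primes.
\end{prop}
\textbf{Proof.} Let $P$ be a graded fat prime. If $z$ is not nilpotent modulo $P$, then $P \cap k[z] = 0$. Theorem~\ref{tcount} bounds the number of such primes by $c^3 + ce$.

Suppose $z$ is nilpotent modulo each of the distinct graded fat primes $P_1,\ldots,P_t$. Put $N_i = A/(P_i + zA)$. If $N_i$ were finite dimensional, then $A/P_i$ would be finitely generated over the finite dimensional image of $k[z]$, which is false. Hence the cyclic $A$-module $N_i$ is not locally finite. By lemma~\ref{lcrt}, the map $A/zA \lm \bigoplus_i N_i$ has finite dimensional cokernel. Thus $A/zA$ has length at least $t$ modulo locally finite $A$-modules. Lemmas~\ref{llength} and~\ref{lquot} give $t \leq cD$.
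\vspace{2mm}

To count the remaining primes, we need to know that $z$ stays regular in the corresponding factors. This will follow from the next lemma.

\begin{lemma} \label{lright}
Let $B$ be a prime affine graded algebra with a non-zero graded right ideal $Y$ such that $\dim Y_{\leq n} = O(n)$. Then $B$ has linear growth.
\end{lemma}
\textbf{Proof.} We may assume $B$ is infinite dimensional. Non-zero right ideals of $B$ are faithful, so they are infinite dimensional too. By lemma~\ref{llength}, for each non-zero homogeneous $y \in Y$, the module $yB$ has finite positive length modulo locally finite modules. Choose $y$ to minimise this length. If $Y'$ is a non-zero graded submodule of $yB$, then $yB/Y'$ has length zero. Being cyclic, it is finite dimensional.

Since $B$ is prime, there is a homogeneous element $b$ of positive degree with $yby \neq 0$. Put $w = yb$. Then $wyB$ is a non-zero graded submodule of $yB$, so it has finite codimension. By the graded Nakayama lemma, $yB$ is generated as a left $k[w]$-module by finitely many homogeneous elements $y_1,\ldots,y_s$. In particular, its Hilbert function is bounded.

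An element in the kernel of $B \lm (yB)^s: a \mapsto (y_ia)$ annihilates $yB$, and so is zero. Hence $B$ also has bounded Hilbert function.
\vspace{2mm}

\begin{prop} \label{pbig}
There are at most $c$ graded primes $P$ such that $A/P$ does not have linear growth.
\end{prop}
\textbf{Proof.} Let $B = A/P$ be such a factor, and let $T$ be the right annihilator of $z$ in $B$. We have
$$\dim T_j = \dim B_j - \dim B_{j+e} + \dim (B/zB)_{j+e}.$$
Summing over $j$ and using lemma~\ref{lquot} gives $\dim T_{\leq n} \leq \dim B_{<e} + c(n+e)$. Lemma~\ref{lright} shows that $T = 0$. Hence $B$ embeds in the quotient $\Gamma_P = K \otimes_{k[z]} B$ of $\Gamma$.

Every non-zero submodule $X$ of $\Gamma_P$ contains a non-zero right ideal of $B$, so its annihilator in $A$ is exactly $P$. We claim that $X$ is infinite dimensional over $K$. Otherwise, $B$ embeds in a matrix algebra over $k(z)$. Let $g$ be a common denominator for the entries of the matrices in the image of $V$. The matrices in $g^nV^n$ have polynomial entries of degree $O(n)$, so $B$ has linear growth. This contradiction proves the claim.

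By lemma~\ref{llength}, we can now pick a submodule $X_P \subseteq \Gamma_P$ which is simple in $\calq$. It is a composition factor of $\Gamma$. Suppose $X_P \simeq X_{P'}$ in $\calq$. Both modules embed in a common saturation, and their images have non-zero intersection. The annihilator in $A$ of this intersection equals both $P$ and $P'$. Distinct primes therefore give distinct composition factors, and $\Gamma$ has at most $c$ of these.
\vspace{2mm}

\begin{thm} \label{tfinite}
Let $A$ be a prime affine graded algebra of quadratic growth satisfying (R). Then either $A$ is PI or $A$ has only finitely many graded prime ideals.
\end{thm}
\textbf{Proof.} Assume $A$ is not PI. Let $k' = k(t_1,\ldots,t_s)$ and $A' = M_q(A \otimes k')$ be as in (R). Polynomial extensions, central localisations and matrix rings all preserve primeness. Hence $A'$ is a prime affine graded $k'$-algebra of quadratic growth which is not PI, and $P \mapsto M_q(P \otimes k')$ is an injection from the graded primes of $A$ to those of $A'$. We may thus replace $A$ with $A'$ and assume that $z \in A$.

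A graded prime with finite dimensional factor contains $A_{>0}$, so there are only finitely many of these. All other graded primes are counted by propositions~\ref{pfat} and~\ref{pbig}.

\section{Primitivity and matrix images} \label{sprim}

We now pass from graded primes to arbitrary ones. For a prime $Q$ of a graded algebra, let $Q^*$ be the ideal spanned by the homogeneous elements of $Q$. It is well known that $Q^*$ is again prime.

We will use the theorem of Bell and Smoktunowicz [BS2] that a prime affine algebra of quadratic growth is either PI or has extended centroid algebraic over $k$. Their definition of quadratic growth also includes a quadratic lower bound. This is automatic for algebras which are not PI, by Bergman's gap theorem [KL, chapter~2] and theorem~\ref{tssw}. The following consequence is standard.

\begin{lemma} \label{lcore}
Let $A$ be a prime affine graded algebra of quadratic growth which is not PI. If $Q$ is a non-zero prime, then $Q^* \neq 0$.
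\end{lemma}
\textbf{Proof.} Choose a non-zero $f = f_1 + \ldots + f_r \in Q$ with as few homogeneous components as possible, listed in order of increasing degree. Suppose that $r \geq 2$. For homogeneous $a \in A$, the element $f_1af - faf_1 \in Q$ has fewer than $r$ components and so vanishes. Hence $f_1af_2 = f_2af_1$ for all $a \in A$. By [Ma, theorem~1], we have $f_2 = \lambda f_1$ for some non-zero $\lambda$ in the extended centroid.

Let $I = Af_1A$. Multiplication by $\lambda$ maps $I$ into $A$ and raises degrees by $\deg f_2 - \deg f_1 > 0$. Given $N$, pick a non-zero homogeneous $y \in I^N$. Then $y, \lambda y, \ldots, \lambda^Ny$ are non-zero homogeneous elements of $A$ with distinct degrees. Thus $\lambda$ is transcendental over $k$, contrary to [BS2].
\vspace{2mm}

We say that $A$ has {\em bounded matrix images} if its finite dimensional simple factor algebras have bounded degree over their centres. For algebraically closed $k$, this means that the finite dimensional simple modules have bounded dimension.

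\begin{thm} \label{tmain}
Let $A$ be a prime affine graded algebra of quadratic growth over any field, and suppose that $A$ satisfies (R). Then the following hold.
\begin{enumerate}
\item $A$ has bounded matrix images.
\item If $A$ is not PI, then its non-zero prime ideals have non-zero intersection.
\item Either $A$ is PI, or $A$ is left and right primitive, or $A$ has non-zero Jacobson radical.
\end{enumerate}
\end{thm}
\textbf{Proof.} If $A$ is PI, then part 1 follows from Kaplansky's theorem and there is nothing more to prove. We therefore assume that $A$ is not PI, so that it has finitely many graded primes by theorem~\ref{tfinite}.

Let $Q$ be a maximal ideal of finite codimension. The homomorphism
$$A \lm (A/Q)[t]: \ \sum a_i \mapsto \sum (a_i + Q)t^i, \qquad a_i \in A_i,$$
has kernel $Q^*$, so $A/Q^*$ is PI. There are only finitely many possibilities for $Q^*$. Hence $A/Q$ satisfies one of a fixed finite list of polynomial identities, and Kaplansky's theorem gives part 1.

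Let $I$ be the intersection of the non-zero graded primes. There are finitely many of these and $A$ is prime, so $I \neq 0$. By lemma~\ref{lcore}, every non-zero prime $Q$ satisfies $Q \supseteq Q^* \supseteq I$. This proves part 2.

Finally, if $A$ is not right primitive, then every right primitive ideal is a non-zero prime and so contains $I$. Hence the Jacobson radical contains $I$. The same argument applies on the left.
\vspace{2mm}

\begin{rem}
{\em The growth hypothesis cannot be relaxed to Gelfand-Kirillov dimension two. In [BS1] there is a prime monomial algebra of that dimension with unbounded matrix images, and it satisfies (R) by proposition~\ref{pknown} below.}
\end{rem}

\section{Criteria for the existence of a regular element} \label{scrit}

We first check that theorem~\ref{tmain} contains the previously known cases.

\begin{prop} \label{pknown}
Let $A$ be an infinite dimensional prime affine graded algebra. If $A$ is Goldie, or is a monomial algebra graded by word length, then (R) holds with $q = 1$ and $s = 0$.
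\end{prop}
\textbf{Proof.} In the Goldie case, the essential ideal $A_{>0}$ contains a regular homogeneous element by the graded Goldie theorem of Goodearl and Stafford [GS].

In the monomial case, let $z$ be the sum of the generators. Given a non-zero $a \in A$, pick a non-zero word $w$ which occurs in $a$. Since $A_{>0}w \neq 0$ by primeness, there is a generator $x$ with $xw \neq 0$. The coefficient of $xw$ in $za$ is the coefficient of $w$ in $a$, so $za \neq 0$.
\vspace{2mm}

We now return to fat points. Let $L$ be an algebraically closed field containing $k$. By an {\em $m$-point} over $L$ we mean here a $\mathbb{Z}$-graded $A \otimes L$-module $M$ with $\dim_L M_i = m$ for all $i \in \mathbb{Z}$. We call $M$ {\em semistable} if $\dim_L UA_1 \geq \dim_L U$ for every $L$-subspace $U$ of every $M_i$. For $m = 1$, this only asks that $M_iA_1 \neq 0$ for all $i$.

A family of $m$-points and their shifts determines a map from $A$ to a twisted ring on a matrix algebra over a product of fields, in the manner of [Ch]. The kernel of this map is the annihilator of the family. The next result shows that (R) holds when the map is injective and the points are semistable.

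\begin{prop} \label{ppoints}
Let $A$ be an affine graded algebra and $q\geq 1$. Suppose $A$ acts faithfully on a direct sum of semistable $m$-points with $1\leq m \leq q$, possibly defined over different fields. Then $A$ satisfies (R).
\end{prop}
\textbf{Proof.} We use the following theorem of Derksen and Makam [DM]. Let $X_1,\ldots,X_r$ be $m \times m$ matrices over an algebraically closed field, and suppose there is no subspace $U$ with $\dim \sum_j UX_j < \dim U$. Then for any positive $q \geq m-1$, the matrix $\sum_j T_j \otimes X_j$ is invertible for some $q \times q$ matrices $T_j$.

Let $x_1,\ldots,x_r$ be a basis of $A_1$. Let $T_1,\ldots,T_r$ be $q \times q$ matrices whose entries are independent indeterminates $t$, and put $z = \sum_j T_j \otimes x_j$. For each $m$-point $M$ in the family, the quoted theorem shows that the determinant of
$$z: M_i^q \otimes_L L(t) \lm M_{i+1}^q \otimes_L L(t)$$
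is a non-zero polynomial in $t$. Thus $z$ acts surjectively on $M^q \otimes_L L(t)$.

Suppose now that $za = 0$. Clearing denominators, we may assume $a \in M_q(A)[t]$. By surjectivity, $a$ annihilates $M^q \otimes_L L(t)$, so every entry of every coefficient of $a$ annihilates $M$. The family is faithful, and hence $a = 0$.
\vspace{2mm}

\begin{cor}
Let $A$ be a prime affine graded algebra of quadratic growth which acts faithfully on a family of semistable fat points of bounded multiplicity. Then $A$ has bounded matrix images. Moreover, $A$ is PI, is primitive, or has non-zero Jacobson radical.
\end{cor}
\textbf{Proof.} Combine proposition~\ref{ppoints} with theorem~\ref{tmain}.

\vspace{5mm}
\textbf{\large References}

\begin{itemize}
\item[{[AS]}] M. Artin, J. T. Stafford, ``Noncommutative graded domains with quadratic growth'', {\em Invent. Math.} \textbf{122} (1995), p.231-276
\item[{[Be1]}] J. Bell, ``Simple algebras of Gelfand-Kirillov dimension two'', {\em Proc. Amer. Math. Soc.} \textbf{137} (2009)
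\item[{[Be2]}] J. Bell, ``A dichotomy result for prime algebras of Gelfand-Kirillov dimension two'', {\em J. Algebra} \textbf{324} (2010), arXiv:0911.4214
\item[{[BSm]}] J. Bell, L. Small, ``Centralizers in domains of Gelfand-Kirillov dimension 2'', {\em Bull. London Math. Soc.} \textbf{36} (2004)
\item[{[BS1]}] J. Bell, A. Smoktunowicz, ``The prime spectrum of algebras of quadratic growth'', {\em J. Algebra} \textbf{319} (2008), arXiv:0704.2381
\item[{[BS2]}] J. Bell, A. Smoktunowicz, ``Extended centres of finitely generated prime algebras'', {\em Comm. Algebra} \textbf{38} (2010)
\item[{[Ch]}] D. Chan, ``Twisted rings and moduli stacks of `fat' point modules in non-commutative projective geometry'', arXiv:1010.5316
\item[{[DM]}] H. Derksen, V. Makam, ``Polynomial degree bounds for matrix semi-invariants'', {\em Adv. Math.} \textbf{310} (2017), p.44-63
\item[{[Ga]}] P. Gabriel, ``Des cat\'egories ab\'eliennes'', {\em Bull. Soc. Math. France} \textbf{90} (1962), p.323-448
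\item[{[GLSZ]}] B. Greenfeld, A. Leroy, A. Smoktunowicz, M. Ziembowski, ``Chains of prime ideals and primitivity of $\mathbb{Z}$-graded algebras'', {\em Algebr. Represent. Theory} \textbf{18} (2015)
\item[{[GS]}] K. Goodearl, J. T. Stafford, ``The graded version of Goldie's theorem'', {\em Contemp. Math.} \textbf{259} (2000), p.237-240
\item[{[Jo]}] J.-P. Jouanolou, ``Hypersurfaces solutions d'une \'equation de Pfaff analytique'', {\em Math. Ann.} \textbf{232} (1978), p.239-245
\item[{[KL]}] G. Krause, T. Lenagan, ``Growth of algebras and Gelfand-Kirillov dimension'', revised edition, Graduate Studies in Mathematics \textbf{22}, Amer. Math. Soc., Providence, (2000)
\item[{[Ma]}] W. Martindale, ``Prime rings satisfying a generalized polynomial identity'', {\em J. Algebra} \textbf{12} (1969), p.576-584
\item[{[SSW]}] L. Small, J. T. Stafford, R. Warfield, ``Affine algebras of Gelfand-Kirillov dimension one are PI'', {\em Math. Proc. Cambridge Philos. Soc.} \textbf{97} (1985), p.407-414
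\item[{[SW]}] L. Small, R. Warfield, ``Prime affine algebras of Gelfand-Kirillov dimension one'', {\em J. Algebra} \textbf{91} (1984), p.386-389
\end{itemize}

\end{document}
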